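\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\def\HD{{\mathrm{dim_H}}}
\title{\LARGE\textbf{A Phase Transition for Asymmetric Feigenbaum Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unimodal maps with non-positive Schwarzian derivative, at the limit of period doubling, whose critical point has different orders $\alpha<\beta$ on its two sides. Kozlovski and van Strien showed that the renormalization intervals shrink super-exponentially when $\alpha=1$, and left the case $\alpha>1$ open. We settle that case. For every $\beta$ there is a transition at $\alpha=2$: the scaling factors tend to zero if $\alpha\leq 2$ and stay away from zero if $\alpha>2$. We also prove that the attractor has Hausdorff dimension zero if and only if $\alpha<2$. Thus for $\alpha=2$ the scalings degenerate and the dimension is nevertheless positive.
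\end{abstract}

\section{Introduction}

\subsection{Unimodal Maps with an Asymmetric Critical Point}

Let $1\leq\alpha<\beta$ and $a<0<b$. We denote by $\mathscr A(\alpha,\beta)$ the class of continuous maps $f:[a,b]\to[a,b]$ with $f(a)=f(b)=a$ which satisfy the following conditions.
\begin{enumerate}
\item Away from $0$ the map $f$ is $C^3$, with $f'>0$ on $[a,0)$ and $f'<0$ on $(0,b]$, and its Schwarzian derivative
\[
Sf=\frac{f'''}{f'}-\frac32\Big(\frac{f''}{f'}\Big)^2
\]
is non-positive.
\item There are $C^3$-diffeomorphisms $h_\pm$ and $\varphi_\pm$, defined near $0$ and with $\varphi_\pm(0)=0$, such that for small $x$
\[
f(x)=h_-\big(|\varphi_-(x)|^{\alpha}\big)\ \text{ if } x\leq 0,
\qquad
f(x)=h_+\big(|\varphi_+(x)|^{\beta}\big)\ \text{ if } x\geq 0 .
\]
\item The orbit of $0$ is ordered in the same way as the critical orbit of the quadratic Feigenbaum map.
\end{enumerate}
For instance, the map of $[-1,1]$ equal to $t-1-t|x|^\alpha$ for $x\leq0$ and to $t-1-tx^\beta$ for $x\geq 0$ belongs to $\mathscr A(\alpha,\beta)$ for some $t\in(1,2)$; see \cite[Ch.~II]{MS} for $\alpha>1$ and \cite{KS} for $\alpha=1$. Placing the smaller order on the left is no restriction, because one renormalization followed by a reflection exchanges the two sides.

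\subsection{Combinatorics}

We write $[x,x']$ for the interval with endpoints $x$ and $x'$, in either order. For $k\geq0$ put
\[
c_k=f^{2^k}(0),\qquad d_k=f^{3\cdot 2^k}(0),\qquad I_k=[c_k,c_{k+1}],\qquad J_k=[c_k,d_k].
\]
Condition 3 has the following standard consequences.
\begin{itemize}
\item The points $c_k$ and $d_k$ have the sign $(-1)^k$, and $f(c_k)$ increases with $k$.
\item The intervals $f^j(I_k)$, $0\leq j<2^k$, are disjoint, and $f^{2^k}(I_k)=I_k$.
\item $I_{k+1}$ and $J_k$ are disjoint subintervals of $I_k$, exchanged by $f^{2^k}$.
\end{itemize}
The closure $\Omega$ of the orbit of $0$ is called the \emph{attractor} of $f$. The \emph{scaling factors} are
\[
\lambda_n=\frac{c_{2n+2}}{c_{2n}} .
\]
By Proposition \ref{bounds} below, $|I_{2n-1}|$ and $|I_{2n}|$ are both comparable to $c_{2n}$. So $\lambda_n$ is the factor by which the renormalization intervals shrink in two steps.

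\subsection{Discussion of the Results}

When the two orders are equal, the classical real bounds show that the scaling factors stay away from $0$ and $1$ and that $0<\HD(\Omega)<1$, whatever the common order is \cite[Ch.~VI]{MS}. Equal orders with different coefficients on the two sides were studied in \cite{ACT,MO}. For different orders, numerical work going back to \cite{JM} indicated that the usual universality breaks down.

The closest rigorous work is that of Kozlovski and van Strien \cite{KS}. For $\alpha=1<\beta$ they proved precise super-exponential scaling laws and deduced that $\HD(\Omega)=0$. They also showed that the first entry maps have no uniform Koebe space. Their substitute for it is to extend the left branch of $f$ diffeomorphically across the critical point, which requires $\alpha=1$. For $1<\alpha<\beta$ they left both the real bounds and the scaling open, with the expectation that the scaling is still super-exponential. We show that it is super-exponential exactly when $\alpha\leq2$.

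Our method comes from circle maps with a flat interval and critical exponent $l$. For those maps Graczyk, Jonker, \'Swi\c atek, Tangerman and Veerman \cite{GJSTV} bounded the $l$-th power of a scaling by the square of the preceding scaling on the same side. This forces the geometry to degenerate when $l\leq2$. Palmisano \cite{P} extended the inequality to $C^2$ maps and derived a transition for the Hausdorff dimension of the non-wandering set: for rotation numbers of bounded type it is zero if $1<l\leq2$ and positive if $l>2$.

In our setting the right side of $I_k$ is enormously longer than its left side. Seen from the left, it plays the part of the flat interval, and an integrated form of the same inequality holds with $l=\alpha$; see Section \ref{main}. We then pass from scalings to dimension as in \cite{P}, by a covering in one case and a mass distribution in the other. A transition at order $2$ is also known for Fibonacci unimodal maps \cite{LM,KN}.

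Lower bounds on the scalings need another tool, since the inverse branches contain an unbounded number of $\alpha$-th roots. We compare these branches with a logarithm. Logarithmic coordinates also govern the limit of infinite criticality for symmetric maps \cite{LS}, although no result of that theory is used here.

\subsection{Statement of Results}

\begin{theo}\label{T1}
Let $f\in\mathscr A(\alpha,\beta)$. There are constants $C>1$ and $\Lambda>1$ such that, for all large $n$:
\begin{enumerate}
\item if $\alpha<2$, then $\Lambda^n\leq\log(1/\lambda_n)\leq C(2/\alpha)^n$;
\item if $\alpha=2$, then $C^{-1}n\log n\leq\log(1/\lambda_n)\leq Cn\log n$;
\item if $\alpha>2$, then $C^{-1}\leq\log(1/\lambda_n)\leq C$.
\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
If $f\in\mathscr A(\alpha,\beta)$ and $\alpha<2$, then $\HD(\Omega)=0$.
\end{theo}

\begin{theo}\label{T3}
If $f\in\mathscr A(\alpha,\beta)$ and $\alpha\geq2$, then $\HD(\Omega)>0$.
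\end{theo}

The value $\alpha=2$ thus lies on the degenerate side for the scalings and on the other side for the dimension. In this respect the transition differs from the one in \cite{P}. We do not determine the value of the dimension for $\alpha\geq2$, nor the best $\Lambda$ for $1<\alpha<2$.

Theorem \ref{T1} also restricts the regularity of conjugacies.

\begin{cor}\label{C}
Let $f\in\mathscr A(\alpha,\beta)$ and $\tilde f\in\mathscr A(\tilde\alpha,\tilde\beta)$. Suppose that a bi-H\"older homeomorphism fixing $0$ conjugates $f$ and $\tilde f$ on their attractors. Then $\alpha$ and $\tilde\alpha$ are both smaller than $2$, both equal to $2$, or both larger than $2$.
\end{cor}

\section{Technical Tools}

\subsection{Basic Notations}

The letters $C$ and $c$ denote positive constants which depend only on $f$ and may change from line to line. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. From Section \ref{scaling} on, all indices are assumed to be large.

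Put $y(x)=f(0)-f(x)$, and let $y_-$ and $y_+$ be the restrictions of $y$ to the two sides of $0$. By condition 2, as $x\to0^-$,
\begin{equation}\label{y}
y(x)=C_-|x|^\alpha\big(1+O(|x|)\big),\qquad \frac{xy'(x)}{y(x)}=\alpha+O(|x|),
\end{equation}
where $C_->0$. The same holds with $\beta$ as $x\to0^+$. We use these estimates without comment. The chain rule for the Schwarzian derivative also gives
\begin{equation}\label{Sy}
s^2\,S(y_-^{-1})(s)=\frac{1-\alpha^{-2}}{2}+O(|x|),\qquad s=y(x),\quad x\to 0^-.
\end{equation}

It is convenient to name the points on the two sides separately:
\[
v_n=c_{2n},\qquad x_n=d_{2n},\qquad w_n=-c_{2n+1},\qquad z_n=-d_{2n+1}.
\]
Then $\lambda_n=v_{n+1}/v_n$, and
\begin{gather*}
-w_n<-z_n<-w_{n+1}<0<v_{n+1}<x_n<v_n,\\
y(v_{n+1})<y(-w_n)<y(v_n).
\end{gather*}

\begin{lemma}
The sequences $v_n$ and $w_n$ tend to zero.
\end{lemma}

\begin{proof}
Otherwise $y(c_k)$ decreases to a positive limit, and some interval $U$ with $0$ in its interior lies in every $I_k$. The iterates of $U$ are disjoint. They do not converge to a periodic orbit, since the itinerary of $0$ is not eventually periodic. We can modify $f$ inside $U$, without changing $f(U)$, into a $C^2$ map with a quadratic critical point. For that map $U$ is a wandering interval. But $C^2$ maps with non-flat critical points have none \cite[Ch.~IV, Theorem A]{MS}.
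\end{proof}

For small $t>0$ we denote by $m(t)$ the index $m$ such that $w_m\leq t<w_{m-1}$.

\subsection{Distortion}

Inverse branches of iterates of $f$ have non-negative Schwarzian derivative. We need the following classical properties of such maps \cite[Ch.~IV, \S1]{MS}. They come from the concavity of $|h'|^{-1/2}$.

\begin{prop}\label{Koebe}
Let $h$ be a $C^3$-diffeomorphism defined on $(A,B)$, with $Sh\geq0$. For $A<s<t<B$,
\begin{gather}
\Big(\frac{s-A}{t-A}\Big)^2\leq\frac{h'(t)}{h'(s)}\leq\Big(\frac{B-s}{B-t}\Big)^2,\label{K}\\
h'(s)h'(t)\geq\Big(\frac{h(t)-h(s)}{t-s}\Big)^2.\label{two}
\end{gather}
Moreover, $h$ does not decrease the cross-ratio
\[
\mathbf{Cr}(t_1,t_2,t_3,t_4)=\frac{|t_2-t_1|\,|t_4-t_3|}{|t_3-t_1|\,|t_4-t_2|},\qquad t_1<t_2<t_3<t_4 .
\]
\end{prop}

The upper bound in \eqref{K} uses space on the right only. This is the side on which space will be available.

\subsection{Inverse Branches}

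Put $c_{-1}=a$ and $V_k=(c_{k-1},c_{k-2})$. For each $k\geq1$ there is a diffeomorphism $\psi_k$, defined on $V_k$, such that
\[
f^{2^k-1}\big(f(0)-\psi_k(t)\big)=t\ \text{ on } V_k,\qquad \psi_k\circ f^{2^k}=y\ \text{ on } I_k .
\]
This is clear for $k=1$. Given $\psi_k$, which is positive on $V_{k+1}$, let $\gamma_k=y_\pm^{-1}\circ\psi_k$ on $V_{k+1}$, where the sign is that of $c_k$. Then set $\psi_{k+1}=\psi_k\circ\gamma_k$. These compositions are defined because $\sup\psi_k<y(c_{k-2})$. Indeed $\sup\psi_1=f(0)<y(a)$, and for $k\geq 2$
\begin{equation}\label{sup}
\sup\psi_k=\psi_{k-1}(0)<\psi_{k-1}(c_k)=y(c_{k-1}).
\end{equation}
The map $\gamma_k$ is the inverse branch of $f^{2^k}$ which sends $I_{k+1}$ onto $J_k$.

We again separate the parities:
\[
P_n=\psi_{2n+1},\qquad Q_n=\psi_{2n},\qquad L_n=\gamma_{2n+1},\qquad R_n=\gamma_{2n}.
\]
Thus $P_n$ is increasing on $(-w_{n-1},v_n)$ and $Q_n$ is decreasing on $(-w_{n-1},v_{n-1})$. They satisfy
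\[
y\circ L_n=P_n,\qquad y\circ R_n=Q_n,\qquad P_n=Q_n\circ R_n,\qquad Q_{n+1}=P_n\circ L_n .
\]
The following values are used throughout.
\[
\begin{array}{c|cccc}
t&-w_n&-z_n&-w_{n+1}&v_{n+1}\\ \hline
P_n(t)&0&y(v_{n+1})&y(-z_n)&y(-w_n)
\end{array}
\]
\[
\begin{array}{c|cccc}
t&-w_n&v_{n+1}&x_n&v_n\\ \hline
Q_n(t)&y(v_n)&y(x_n)&y(-w_n)&0
\end{array}
\]
The map $L_n$ sends $[-w_{n+1},v_{n+1}]$ onto $[-w_n,-z_n]$, and $R_n$ sends $[-w_n,v_{n+1}]$ onto $[x_n,v_n]$. Both are decreasing. Finally,
\begin{equation}\label{H}
P_{n+1}=H_n\circ L_n,\qquad\text{where}\quad H_n=Q_{n+1}\circ y_+^{-1}\circ P_n .
\end{equation}
By \eqref{sup}, $H_n$ is a diffeomorphism on the whole interval $(-w_n,v_n)$, although \eqref{H} only uses it on $(-w_n,0)$. Note that $H_n(-z_n)=0$. All the maps defined in this subsection have non-negative Schwarzian derivative.

\section{Scaling near the Critical Point}\label{scaling}

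We shall work with the ratios
\[
\tau_n=\frac{z_n}{w_n},\qquad K_n=\frac{y(-w_n)}{y(v_n)},
\]
both smaller than $1$, and with $\delta_n=w_n^{1-\alpha/\beta}$. Since $K_n<1$, we have $w_n/v_n\lesssim\delta_n$.

\subsection{Real Bounds}

\begin{prop}\label{bounds}
There is $\theta<1$ such that:
\begin{enumerate}
\item[(a)] $z_n<\theta w_n$, $\ w_{n+1}<\theta z_n$ and $v_{n+1}<\theta v_n$;
\item[(b)] $w_nP_n'(t)\asymp z_n^\alpha\asymp v_{n+1}^\beta$ for $|t|\leq w_n$;
\item[(c)] $P_n'(t)\lesssim P_n'(s)$ for $-w_n\leq s\leq t\leq v_{n+1}$, and $|Q_n'(t)|\lesssim|Q_n'(s)|$ for $0\leq s\leq t\leq v_n$;
\item[(d)] $v_{n+1}/w_n\gtrsim w_n^{-\kappa}$, where $\kappa=(\beta-\alpha)/(\beta+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\epsilon_n=1-w_{n+1}/w_n$. Apply $P_n$ to the points $-w_{n-1},-w_n,-w_{n+1},0$. The cross-ratio does not decrease, so
\[
\frac{\epsilon_{n-1}(1-\epsilon_n)}{\epsilon_{n-1}+\epsilon_n}
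\leq 1-\frac{P_n(-w_{n+1})}{P_n(0)}
\leq 1-\frac{y(-w_{n+1})}{y(-w_n)}\leq C\epsilon_n .
\]
If $\epsilon_n\leq\epsilon_{n-1}$, this gives $\epsilon_n\geq1/(2C+1)$. Hence $\inf\epsilon_n>0$. Since also $w_n/v_n\to0$, inequality \eqref{K} shows that $P_n'\asymp D_n:=P_n'(0)$ on $[-w_n,w_n]$.

We claim that $v_{n+1}>w_n$. If not, then $y(-w_n)=P_n(v_{n+1})\asymp D_nw_n$, so that $D_n\asymp w_n^{\alpha-1}$. Moreover
\[
w_n^{\alpha-1}(w_n-z_n)\gtrsim y(-w_n)-y(-z_n)=P_n(v_{n+1})-P_n(-w_{n+1})\gtrsim D_nv_{n+1},
\]
and so $w_n-z_n\gtrsim v_{n+1}$. Therefore
\[
v_{n+1}^\beta\asymp P_n(-z_n)\gtrsim w_n^{\alpha-1}v_{n+1}\geq v_{n+1}^\alpha .
\]
This is impossible for large $n$, because $\beta>\alpha$.

By the claim and the distortion bound,
\begin{equation}\label{lt}
\frac{y(v_{n+1})}{y(v_n)}<\frac{y(-z_n)}{y(-w_n)}<\frac{P_n(0)}{P_n(w_n)}\leq 1-c .
\end{equation}
This gives the first and third inequalities in (a). By the first, $P_n(-z_n)$ and $P_n(-w_{n+1})$ are both comparable to $D_nw_n$, which is (b). By the third, (c) follows from \eqref{K}. Next,
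\[
w_n^\alpha\asymp P_n(v_{n+1})\lesssim D_nv_{n+1}\asymp v_{n+1}^{\beta+1}/w_n,
\]
which is (d).

It remains to prove the second inequality in (a). Since $y(v_n)<y(-z_{n-1})$, it suffices to show that $K_n\leq1-c$. If $x_n\leq v_n/2$, this follows from $y(-w_n)<y(x_n)$. If $x_n>v_n/2$, then (c) gives
\[
y(-w_n)=Q_n(x_n)\lesssim Q_n(0)-Q_n(x_n)\leq y(v_n)-y(-w_n),
\]
and the same conclusion holds.
\end{proof}

In particular $\delta_n$ decreases geometrically, so that $\sum_{i\geq m}\delta_i\lesssim\delta_m$.

\subsection{The Main Inequality}\label{main}

\begin{lemma}\label{chain}
If $m\leq n$ and $0\leq t\leq\min(w_{m-1},v_{n+1})$, then
\[
P_n'(t)\gtrsim P_n'(0)\prod_{i=m}^{n-1}\tau_i^{\alpha-1}.
\]
In particular,
\begin{equation}\label{power}
P_n'(t)\gtrsim P_n'(0)\,(w_n/t)^{\alpha-1}\qquad\text{for } w_n\leq t\leq v_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{K}, $P_m'(t)/P_m'(0)\geq1/4$. For $m\leq i<n$, formula \eqref{H} gives
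\[
\frac{P_{i+1}'(t)}{P_{i+1}'(0)}
=\frac{H_i'(L_i(t))}{H_i'(L_i(0))}\cdot\frac{y'(L_i(0))}{y'(L_i(t))}\cdot\frac{P_i'(t)}{P_i'(0)},
\]
where $-w_i\leq L_i(t)\leq L_i(0)\leq-z_i$. The map $H_i$ is defined up to $v_i$, so by \eqref{K} the first factor is at least $(1+w_i/v_i)^{-2}\geq1-C\delta_i$. The second factor is at least $(1-C\delta_i)\tau_i^{\alpha-1}$. Multiplying over $i$ proves the first assertion. For \eqref{power}, take $m=m(t)$ and use $\tau_i>w_{i+1}/w_i$.
\end{proof}

By Proposition \ref{bounds}(b), $P_n(v_{n+1})\asymp\tau_n^{-\alpha}w_nP_n'(0)$. Integrating the two estimates of Lemma \ref{chain}, we therefore obtain
\begin{equation}\label{rec}
\tau_n^{\alpha}\prod_{i=m}^{n-1}\tau_i^{\alpha-1}\lesssim\frac{w_n}{\min(w_{m-1},v_{n+1})}
\end{equation}
and
\begin{equation}\label{int}
\tau_n^{-\alpha}\gtrsim\int_1^{v_{n+1}/w_n}u^{1-\alpha}\,du .
\end{equation}
When $w_{m-1}\leq v_{n+1}$, the right side of \eqref{rec} is at most $\prod_{i=m-1}^{n-1}\theta\tau_i$. The resulting estimate is the one obtained by multiplying $\tau_m^\alpha\lesssim\tau_{m-1}$ with the inequalities $\tau_i^\alpha\leq\theta\tau_{i-1}^2$, $m<i\leq n$. In this sense \eqref{rec} is the recursion of \cite{GJSTV,P} in integrated form.

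\subsection{Logarithmic Derivatives}

For $0<t<v_n$ put
\[
e_n(t)=\frac{tP_n'(t)}{P_n(t)},\qquad F_n(t)=\frac{t|Q_n'(t)|}{Q_n(t)},
\]
and let $\eta_n=e_{n-1}(v_n)$. Since $y\circ R_n=Q_n$,
\begin{equation}\label{R}
\frac{t|R_n'(t)|}{R_n(t)}\asymp F_n(t).
\end{equation}
Since $Q_n=P_{n-1}\circ L_{n-1}$, Proposition \ref{bounds}(b) gives
\begin{equation}\label{Q}
\frac{|Q_n'(t)|}{y(v_n)}\asymp\frac{|L_{n-1}'(t)|}{w_{n-1}}\quad\text{on }[-w_n,v_n],
\qquad
\frac{v_n|Q_n'(v_n)|}{y(v_n)}\asymp\eta_n .
\end{equation}
By Proposition \ref{bounds}(c),
\begin{equation}\label{easy}
e_n(t)\lesssim1\quad\text{on }(0,v_{n+1}],\qquad F_n(t)\gtrsim t/v_n\quad\text{on }(0,v_n).
\end{equation}

\begin{lemma}\label{rel}
Let $Y_n=\eta_n\tau_{n-1}^2$. Then
\[
\lambda_n^\beta\asymp K_n\tau_n^\alpha\asymp K_n^{1/\alpha}Y_n,
\qquad
\eta_{n+1}\asymp F_n(x_n)F_n(v_{n+1}).
\]
\end{lemma}

\begin{proof}
The relation $\lambda_n^\beta\asymp K_n\tau_n^\alpha$ follows from $v_{n+1}^\beta\asymp z_n^\alpha$. The same fact at the previous level gives $w_n/w_{n-1}\asymp K_n^{1/\alpha}\tau_{n-1}$. Next,
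\[
|L_{n-1}'(-w_n)|=\frac{P_{n-1}'(-w_n)}{|y'(-z_{n-1})|}\asymp\tau_{n-1}.
\]
Differentiating $P_n=Q_n\circ R_n$ at $-w_n$ and using \eqref{Q}, we get
\[
y(v_{n+1})\asymp w_nP_n'(-w_n)=w_n\,\frac{|Q_n'(v_n)|}{y'(v_n)}\,|Q_n'(-w_n)|
\asymp y(v_n)\,\eta_n\tau_{n-1}\frac{w_n}{w_{n-1}} .
\]
Hence $\lambda_n^\beta\asymp K_n^{1/\alpha}Y_n$. The last relation follows by differentiating $P_n=Q_n\circ R_n$ at $v_{n+1}$ and using \eqref{R}.
\end{proof}

\begin{lemma}\label{el}
We have
\begin{align}
e_{n+1}(t)&\geq(1-C\delta_n)\,e_n(t)/\alpha &&\text{for } 0<t<v_{n+1},\label{e1}\\
e_n(t)&\gtrsim\alpha^{m(t)-n} &&\text{for } w_n\leq t\leq v_{n+1}.\label{e2}
\end{align}
\end{lemma}

\begin{proof}
Let $x=L_n(t)\in(-w_n,-z_n)$. Since $H_n(-z_n)=0$, inequality \eqref{K} gives
\[
P_{n+1}(t)=H_n(x)\leq(1+w_n/v_n)^2\,|x|\,|H_n'(x)| .
\]
Also $tL_n'(t)/L_n(t)=e_n(t)/(\alpha+O(w_n))$. Together these prove \eqref{e1}.

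Now let $m=m(t)$. By the lower bound in \eqref{K}, $P_m'(t)\gtrsim P_m'(s)$ for $s\in[-w_m,t]$. Hence $e_m(t)\gtrsim t/(t+w_m)\geq1/2$, and \eqref{e2} follows by iterating \eqref{e1}.
\end{proof}

The next lemma is the comparison with a logarithm, or more precisely with a small power. Its constants do not depend on $\varepsilon$.

\begin{lemma}\label{log}
There is a constant $C_0$ with the following property. Suppose that $m\leq n-2$, $0<\varepsilon\leq1$ and
\begin{equation}\label{eps}
\varepsilon^2\geq\alpha^{-2(n-1-m)}+C_0\delta_m .
\end{equation}
Let $G(t)=P_m(t)^\varepsilon$ on $(0,v_{n-1})$. Then $S(Q_n\circ G^{-1})\geq0$, and for $0<t<v_n$
\begin{equation}\label{F}
F_n(t)\gtrsim\varepsilon^2\,(t/v_n)^{C_0\varepsilon}\,e_m(t)\min_{[v_n,\,v_n/\theta]}e_m .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{eps} forces $\alpha>1$. We work on $(0,v_{n-1})$. For $m\leq i\leq n-2$, formulas \eqref{H} and \eqref{Sy} give
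\[
SP_{i+1}\geq SL_i\geq SP_i+(1-C\delta_i)\,\frac{1-\alpha^{-2}}{2}\Big(\frac{P_i'}{P_i}\Big)^2 .
\]
By \eqref{e1}, $P_i'/P_i\geq(1-C\delta_m)\alpha^{m-i}P_m'/P_m$. Summing over $i$, we find
\[
SQ_n\geq SP_{n-1}\geq SP_m+\frac{1-\alpha^{-2(n-1-m)}-C\delta_m}{2}\Big(\frac{P_m'}{P_m}\Big)^2 .
\]
On the other hand $SG=SP_m+\frac12(1-\varepsilon^2)(P_m'/P_m)^2$. So $SQ_n\geq SG$ if $C_0$ is large, which means that $h=Q_n\circ G^{-1}$ has $Sh\geq0$.

Let $p=G(t)$, $q=G(v_n)$ and $r=G(v_n/\theta)$. Integrating the upper bound in \eqref{K} over $[p,q]$, with $B=r$, gives
\[
Q_n(t)=|h(q)-h(p)|\leq|h'(p)|\,\frac{(q-p)(r-p)}{r-q}\leq|h'(p)|\,\frac{qr}{r-q}.
\]
Since $tG'(t)=\varepsilon e_m(t)p$, it follows that
\[
F_n(t)\geq\varepsilon e_m(t)\,\frac pq\Big(1-\frac qr\Big).
\]
The derivative of $\log G$ with respect to $\log t$ is $\varepsilon e_m$, and $e_m\lesssim1$ by \eqref{easy}. Hence $p/q\geq(t/v_n)^{C_0\varepsilon}$ and $1-q/r\gtrsim\varepsilon\min_{[v_n,v_n/\theta]}e_m$.
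\end{proof}

\section{Proof of Theorem \ref{T1}}

Put
\[
W_n=\log\frac1{w_n},\qquad T_n=\log\frac1{\tau_n},\qquad \ell_n=\log\frac1{\lambda_n}.
\]
By Proposition \ref{bounds} and \eqref{lt},
\begin{equation}\label{logs}
W_{n+1}-W_n\geq T_n,\qquad \ell_n\gtrsim T_n\gtrsim1,\qquad
\log\frac1{v_{n+1}}\asymp\log\frac{v_{n+1}}{w_n}\asymp W_n .
\end{equation}

\subsection{The Case $\alpha<2$}

By \eqref{int} and Proposition \ref{bounds}(d), $\tau_n^\alpha\lesssim w_n^{\kappa(2-\alpha)}$. Hence
\begin{equation}\label{fast}
\ell_n\gtrsim T_n\gtrsim W_n,\qquad W_{n+1}\geq(1+c)W_n .
\end{equation}
This proves the lower bound.

For $m=m(v_{n+1})$ we have $W_m\geq\log(1/v_{n+1})\gtrsim W_n$. So $n-m$ is bounded, by \eqref{fast}, and \eqref{e2} gives
\begin{equation}\label{ebig}
e_n(t)\gtrsim1\qquad\text{for } w_n\leq t\leq v_{n+1}.
\end{equation}
In particular $\eta_n\gtrsim1$. Since $K_n<1$, Lemma \ref{rel} now yields $\tau_n^\alpha\gtrsim\tau_{n-1}^2$, and so $T_n\lesssim(2/\alpha)^n$. As $\ell_n\lesssim W_n\lesssim T_n$, the upper bound follows.

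\subsection{The Case $\alpha>2$}

\begin{lemma}\label{e3}
If $\alpha>2$ and $w_m\leq s\leq v_{m+1}$, then $e_m(s)\gtrsim(w_m/s)^{\alpha-2}$.
\end{lemma}

\begin{proof}
Let $\sigma=\alpha^{-1/(\alpha-2)}$. Let $i$ be the largest index in $[m(s),m]$ with $\tau_i\geq\sigma$, or $i=m(s)$ if there is none. We first check that $e_i(s)\gtrsim(w_i/s)^{\alpha-2}$. If $i=m(s)$, this follows from \eqref{e2}. If $\tau_i\geq\sigma$, then $P_i(s)\leq y(-w_i)\lesssim w_iP_i'(0)$, and it follows from \eqref{power}.

By the choice of $i$ we have $w_m/w_i\leq\sigma^{m-i-1}$. Thus \eqref{e1} gives
\[
e_m(s)\gtrsim\alpha^{i-m}e_i(s)\gtrsim(w_m/w_i)^{\alpha-2}(w_i/s)^{\alpha-2}.\qedhere
\]
\end{proof}

Let $\mu=\min(1,\alpha-2)$. Since $\beta>\alpha$, we can fix $\nu$ with $\mu<\nu<\mu\beta/\alpha$.

\begin{lemma}\label{eta}
We have $\eta_{n+1}\gtrsim(x_n/v_n)^\nu\lambda_n^\nu$.
\end{lemma}

\begin{proof}
If $\alpha\geq3$, this follows from Lemma \ref{rel} and \eqref{easy}.

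Let $2<\alpha<3$. Fix $\varepsilon\in(0,1)$ with $\alpha-2+C_0\varepsilon\leq\nu$, and an integer $N\geq2$ with $\alpha^{-2(N-1)}\leq\varepsilon^2/2$. If $m(v_{n+1})>n-N$, then $\eta_{n+1}\gtrsim1$ by \eqref{e2}, and we are done.

Otherwise let $t$ be $x_n$ or $v_{n+1}$, and let $m=m(t)\leq n-N$. Then \eqref{eps} holds and $e_m(t)\gtrsim1$. Let $s\in[v_n,v_n/\theta]$. If $s<w_{m-1}$, then $e_m(s)\gtrsim1$. If $s\geq w_{m-1}$, then by \eqref{e1} and Lemma \ref{e3}
\[
e_m(s)\gtrsim e_{m-1}(s)\gtrsim(w_{m-1}/s)^{\alpha-2}\gtrsim(t/v_n)^{\alpha-2}.
\]
So \eqref{F} gives $F_n(t)\gtrsim(t/v_n)^\nu$, and Lemma \ref{rel} finishes the proof.
\end{proof}

Put $\xi=\nu/\beta<\mu/\alpha$. Since $y(x_n)>y(-w_n)$, Lemma \ref{eta} implies $\eta_{n+1}\gtrsim(K_n\lambda_n^\beta)^\xi$. By Lemma \ref{rel} we have $\lambda_n^\beta\asymp K_n^{1/\alpha}Y_n$ and $\tau_n^\alpha\asymp K_n^{1/\alpha-1}Y_n$. Consequently
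\begin{equation}\label{Y}
Y_{n+1}=\eta_{n+1}\tau_n^2\gtrsim K_n^{-\zeta}\,Y_n^{\xi+2/\alpha},
\qquad
\zeta=\frac{2(\alpha-1)}{\alpha^2}-\xi\,\frac{\alpha+1}{\alpha}.
\end{equation}
Here $\xi+2/\alpha<(\mu+2)/\alpha\leq1$. Moreover $\alpha^2\zeta>2(\alpha-1)-\mu(\alpha+1)$. The right side equals $\alpha(3-\alpha)$ for $\alpha\leq3$ and $\alpha-3$ for $\alpha\geq3$, so $\zeta>0$.

Since $K_n<1$, we get $Y_{n+1}\geq cY_n^{\xi+2/\alpha}$ with an exponent smaller than $1$. Hence $Y_n\gtrsim1$. On the other hand $Y_{n+1}\lesssim1$ by \eqref{easy}, so \eqref{Y} gives $K_n\gtrsim1$. Therefore $\lambda_n\gtrsim1$. Together with $\lambda_n<\theta$, this proves the third claim.

\subsection{The Case $\alpha=2$}

We first prove a weak lower bound, then the upper bound, and finally the sharp lower bound.

\paragraph{A first lower bound.}
Let $j=n-m(v_{n+1})\geq0$. For $n-j\leq m\leq n$ put $t_m=\min(w_{m-1},v_{n+1})\geq w_m$. Inequality \eqref{rec} reads
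\begin{equation}\label{rec2}
\tau_n^2\lesssim\frac{w_m}{t_m}\prod_{i=m}^{n-1}\frac{w_{i+1}}{z_i}.
\end{equation}
The product of the $j+1$ numbers $t_m/w_m$ is $v_{n+1}/w_n$. Choosing the largest of them, and using \eqref{logs}, we get
\begin{equation}\label{Tj}
T_n\gtrsim\frac{W_n}{j+1}.
\end{equation}
Choosing $m=n-j$ instead, and using $w_{i+1}<\theta z_i$, we get $T_n\gtrsim j+1$. Hence $W_{n+1}-W_n\geq T_n\gtrsim\sqrt{W_n}$, and so
\begin{equation}\label{weak}
W_n\gtrsim n^2,\qquad \ell_n\gtrsim T_n\gtrsim\sqrt{W_n}\gtrsim n .
\end{equation}

\paragraph{The upper bound.}
Let $m=m(v_{n+1})$ and $j_n=m(v_{n+1})-m(v_{n-1})$. We claim that
\begin{equation}\label{etaj}
\eta_{n+1}\gtrsim\ell_n^{-4}\,16^{-j_n}.
\end{equation}
If $2^{n-m}<4\ell_n$, this follows from \eqref{e2}. Otherwise \eqref{eps} holds with $\varepsilon=1/\ell_n$, because $\delta_m\leq v_{n+1}^{1-\alpha/\beta}\leq e^{-c\ell_n}$. By \eqref{e2}, $e_m\gtrsim2^{-j_n}$ on $[v_{n+1},v_{n-1}]$. So \eqref{F} gives $F_n\gtrsim\ell_n^{-2}4^{-j_n}$ on $[v_{n+1},v_n)$, and \eqref{etaj} follows from Lemma \ref{rel}.

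By Lemma \ref{rel}, $Y_n\asymp K_n^{1/2}\tau_n^2$. Hence $\tau_n^2\gtrsim\eta_n\tau_{n-1}^2$ and $\lambda_n^\beta\gtrsim Y_n^2=\eta_n^2\tau_{n-1}^4$. The sum $\sum_{i\leq n}j_i$ telescopes and is at most $2n$. Thus \eqref{etaj} bounds first $T_n$, and then $\ell_n$, by
\[
C\Big(n+\sum_{i<n}\log\ell_i\Big),
\]
where sums start at a fixed large index. So $M_n=\max_{i\leq n}\ell_i$ satisfies $M_n\lesssim n\log M_n$, whence $M_n\lesssim n\log n$. Since $y(v_{n+2})<y(-w_{n+1})<y(-w_n)<y(v_n)$, we conclude that
\begin{equation}\label{upper}
\ell_n\lesssim n\log n,\qquad T_n\leq W_{n+1}-W_n\lesssim n\log n .
\end{equation}

These estimates give a Koebe principle in the coordinate $\log t$.

\begin{lemma}\label{logK}
Let $\alpha=2$ and $v_{n+2}\leq A<A'<B'<B\leq v_{n-1}$, with $\rho=\log(B/A)\geq1$. Suppose that $(A,B)$ contains at most $r$ of the points $w_i$, and that $\log(A'/A)$ and $\log(B/B')$ are at least $\rho/r$. Then $t|Q_n'(t)|$ varies on $[A',B']$ by a factor bounded in terms of $r$ and $f$.
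\end{lemma}

\begin{proof}
Let $m=m(A)$. By \eqref{logs}, \eqref{weak} and \eqref{upper}, $\log(A/w_n)\gtrsim n^2$, so $n-m\gtrsim n/\log n$. Also $\delta_m\leq e^{-cn^2}$ and $\rho\lesssim n\log n$. Hence \eqref{eps} holds with $\varepsilon=1/\rho$.

By \eqref{easy} and \eqref{e2}, $e_m\asymp1$ on $(A,B)$, with constants depending on $r$. So $G=P_m^\varepsilon$ varies on $(A,B)$ by a bounded factor, and so does $tG'(t)=\varepsilon e_m(t)G(t)$. Therefore $G([A',B'])$ has definite space on both sides in $G((A,B))$. It remains to apply \eqref{K} to $Q_n\circ G^{-1}$.
\end{proof}

\paragraph{The sharp lower bound.}
By \eqref{weak}, for small $c$ the interval $(v_ne^{-2cn},v_ne^{2cn})$ lies in $(v_{n+1},v_{n-1})$. A point $w_i$ in this interval has $W_i\gtrsim n^2$, and hence $W_{i+1}-W_i\gtrsim n$. So there are boundedly many such points. Lemma \ref{logK} and \eqref{Q} give
\[
Q_n(t)\asymp\eta_n\,y(v_n)\log(v_n/t)\qquad\text{for } v_ne^{-cn}\leq t<v_n .
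\]
Since $Q_n(t)\leq y(v_n)$, it follows that $\eta_n\lesssim1/n$.

If $x_n\geq v_n/n$, then $K_n=Q_n(x_n)/y(v_n)\lesssim(\log n)/n$. If $x_n<v_n/n$, then $K_n<y(x_n)/y(v_n)\lesssim n^{-\beta}$. Since $w_n/z_{n-1}\asymp K_n^{1/2}$, in both cases $w_n/z_{n-1}\leq n^{-1/3}$.

Now use \eqref{rec2} again with $m=n-j$. At least half of the $j$ factors in the product have $i+1\geq n/2$, so $T_n\gtrsim j\log n$. Combining this with \eqref{Tj}, we get
\[
W_{n+1}-W_n\geq T_n\gtrsim\sqrt{W_n\log n}.
\]
Hence $W_n\gtrsim n^2\log n$ and $T_n\gtrsim n\log n$. In view of \eqref{logs} and \eqref{upper},
\begin{equation}\label{sharp}
\ell_n\asymp T_n\asymp W_{n+1}-W_n\asymp n\log n,\qquad W_n\asymp n^2\log n .
\end{equation}
The proof of Theorem \ref{T1} is complete.\qed

\section{Proof of Theorem \ref{T2}}

In this section $\alpha<2$.

\begin{lemma}\label{small}
There is $\Lambda>1$ such that $|J_k|\leq e^{-\Lambda^k}\operatorname{dist}(J_k,\part V_k)$ for large $k$.
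\end{lemma}

\begin{proof}
By \eqref{fast} and Proposition \ref{bounds}(d), both $v_{n+2}/v_{n+1}$ and $w_n/v_{n+1}$ are $O(w_n^c)$. Integrating \eqref{ebig} from $\max(v_{n+2},w_n)$ to $v_{n+1}$ gives
\[
P_n(v_{n+2})\lesssim w_n^c\,P_n(v_{n+1}),
\qquad\text{that is,}\qquad
|L_n(v_{n+2})|\lesssim w_n^{1+c}.
\]
By Proposition \ref{bounds}(b),
\[
y(v_{n+1})-y(x_{n+1})=P_n(-z_n)-P_n\big(L_n(v_{n+2})\big)\lesssim w_n^c\,y(v_{n+1}).
\]
So $J_{2n+2}=[x_{n+1},v_{n+1}]$ has length $O(w_n^cv_{n+1})$, while its distance to the boundary of $V_{2n+2}=(-w_n,v_n)$ is at least $cv_{n+1}$.

The interval $J_{2n+3}=[-w_{n+1},-z_{n+1}]$ has length at most $w_{n+1}\leq w_n^{1+c}$. Its distance to the boundary of $V_{2n+3}=(-w_n,v_{n+1})$ is at least $cw_n$. Since $W_n$ grows exponentially, the lemma follows.
\end{proof}

\paragraph{Proof of Theorem \ref{T2}.}
For $1\leq j\leq2^k$ let $h_{k,j}(t)=f^{j-1}(f(0)-\psi_k(t))$. This is an inverse branch of $f^{2^k-j}$. It is defined on $V_k$ and maps $I_k$ onto $f^j(I_k)$. By \eqref{K}, it has bounded distortion on the set of points whose distance to $J_k$ is at most $\frac12\operatorname{dist}(J_k,\partial V_k)$. Its image lies in $[a,b]$, so Lemma \ref{small} gives
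\[
|h_{k,j}(J_k)|\lesssim e^{-\Lambda^k}.
\]

Let $x\in\Omega$. For each $k$, the point $x$ belongs to some $h_{k,j}(I_k)$, and its first entry into $I_k$ lies in $I_{k+1}$ or in $J_k$. If the first alternative holds for all large $k$, then the entry point is eventually independent of $k$ and so equals $0$. Only countably many $x$ are of this kind. Every other point of $\Omega$ belongs to $\bigcup_jh_{k,j}(J_k)$ for infinitely many $k$. For every $s>0$,
\[
\sum_k\sum_{j=1}^{2^k}|h_{k,j}(J_k)|^s\lesssim\sum_k2^ke^{-s\Lambda^k}<\infty .
\]
Hence the $s$-dimensional Hausdorff measure of $\Omega$ is zero.\qed

\section{Proof of Theorem \ref{T3}}

We shall build a Cantor set in $\Omega$ using only the branches $R_n$. By \eqref{R}, this requires lower bounds for $F_n$. For $\alpha>2$ the bound \eqref{easy} is enough. For $\alpha=2$ we need a polynomial bound over a number of scales proportional to $n$, and the next three statements provide it. In all three, $\alpha=2$.

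\begin{lemma}\label{q}
We have $x_n\asymp v_n$ and $\eta_n\asymp1/(n\log n)$. Moreover
\begin{equation}\label{away}
|L_n(v_{n+2})|\leq(1-c)w_n,\qquad P_n(v_{n+2})\leq(1-c)P_n(v_{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sharp}, the interval $(v_{n+2},v_{n-1})$ contains boundedly many points $w_i$, and Lemma \ref{logK} applies to it with $[A',B']=[v_{n+1},v_n]$. So for $v_{n+1}\leq t<v_n$,
\[
Q_n(t)\asymp\eta_n\,y(v_n)\log(v_n/t),\qquad F_n(t)\asymp\frac1{\log(v_n/t)} .
\]
Put $q_n=y(x_n)/y(v_n)<1$. Taking $t=v_{n+1}$ gives $q_n\asymp\eta_n\ell_n$. By Lemma \ref{rel}, $1/\eta_{n+1}\asymp\ell_n\log(v_n/x_n)$. Since $\ell_{n+1}\asymp\ell_n$, it follows that
\[
1/q_{n+1}\asymp\log(v_n/x_n)\lesssim1+\log(1/q_n).
\]
Therefore $1/q_n$ is bounded, which proves the first two assertions. Finally, by Proposition \ref{bounds}(b),
\[
q_{n+1}=\frac{P_n(L_n(v_{n+2}))}{y(v_{n+1})}\asymp\frac{w_n-|L_n(v_{n+2})|}{w_n}.
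\]
This gives the first inequality in \eqref{away}, and the second follows by applying $y$.
\end{proof}

For $m=m(t)$, define $m^+(t)=m+\lceil\log_2(m\log m)\rceil$.

\begin{lemma}\label{enter}
If $n\geq m^+(t)$ and $t\leq v_{n+1}$, then $P_n(t)\gtrsim P_n(v_{n+1})$.
\end{lemma}

\begin{proof}
Let $p_i=P_i(t)/P_i(v_{i+1})\asymp(|L_i(t)|/w_i)^2$ for $m\leq i\leq n$. By \eqref{sharp}, $p_m\gtrsim\tau_m^2\geq e^{-Cm\log m}$.

Let $m\leq i<n$, so that $w_i\leq t\leq v_{i+2}$. By Proposition \ref{bounds}(b), $P_i(t)\geq(1+c)y(-z_i)$, and so $|L_i(t)|\geq(1+c)z_i$. By \eqref{away} and \eqref{K}, $H_i$ has bounded distortion on $[L_i(v_{i+2}),0]$. Therefore
\[
p_{i+1}\asymp\frac{|L_i(t)|-z_i}{|L_i(v_{i+2})|-z_i}\gtrsim\frac{|L_i(t)|}{w_i}\asymp p_i^{1/2}.
\]
It follows that $\log(1/p_n)\lesssim1+2^{m-n}m\log m\lesssim1$.
\end{proof}

\begin{prop}\label{poly}
There are $c_*>0$ and $C$ such that $F_n(t)\geq n^{-C}$ whenever $v_N\leq t\leq v_{n+1}$ for some $N\leq(1+3c_*)n$.
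\end{prop}

\begin{proof}
Call a pair $(n,t)$ \emph{admissible} if $w_n\leq t\leq v_{n+2}$. We first show that $e_n(t)\geq n^{-C}$ for all admissible pairs.

Let $(n,t)$ be admissible and $l=m^+(t)$. If $n\leq l$, then \eqref{e2} gives $e_n(t)\gtrsim1/(n\log n)$. Suppose that $l<n$, and put $s=v_{n+1}$. By \eqref{H}, the map $P_n\circ P_l^{-1}$ has non-negative Schwarzian derivative on $[P_l(t),P_l(s)]$. Writing $r_i=P_i(t)/P_i(s)$, inequality \eqref{two} for this map becomes
\[
e_n(t)\,e_n(s)\,\frac{r_n}{(1-r_n)^2}\geq e_l(t)\,e_l(s)\,\frac{r_l}{(1-r_l)^2}.
\]
On the left, $r_n\leq1-c$ and $e_n(s)=\eta_{n+1}\lesssim1/(n\log n)$, by Lemma \ref{q}. On the right, $r_l\gtrsim1$ by Lemma \ref{enter}, and $e_l(t)\gtrsim1/(n\log n)$ by \eqref{e2}. The two factors $n\log n$ cancel, and we obtain
\begin{equation}\label{step}
e_n(t)\gtrsim e_l(v_{n+1}).
\end{equation}

The pair $(l,v_{n+1})$ is again admissible, so the argument can be repeated. Its second application leads to the index $m^+(v_{n+1})$. By \eqref{logs} and \eqref{sharp}, $\log(v_{n+1}/w_n)\gtrsim n^2\log n$, while $W_{i+1}-W_i\lesssim n\log n$ for $i\leq n$. Hence $m^+(v_{n+1})\leq(1-c)n$.

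So after $O(\log n)$ applications of \eqref{step} we reach either the first alternative or a bounded index. In the latter case $e$ is bounded below by compactness. Each application loses only a constant factor. Thus $e_n(t)\geq n^{-C}$.

Now let $t$ be as in the statement. Then $\log(v_{n+1}/t)\lesssim c_*n^2\log n$. If $c_*$ is small, the same count gives $m^+(t)\leq n-1$. So $(n-1,t)$ is admissible, and $|L_{n-1}(t)|\gtrsim w_{n-1}$ by Lemma \ref{enter}. By \eqref{Q},
\[
F_n(t)\geq\frac{t|Q_n'(t)|}{y(v_n)}\asymp\frac{t|L_{n-1}'(t)|}{w_{n-1}}\asymp e_{n-1}(t)\geq n^{-C}.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{T3}.}
Let $B_n=[v_{n+1},v_n]$. Then $R_n(B_N)\subset B_n$ for every $N>n$. We measure distances on the positive half-line in the coordinate $\log t$, which does not affect Hausdorff dimension. If $|N-N'|\geq2$, then $B_N$ and $B_{N'}$ are at distance at least $\log(1/\theta)$.

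We assign to each large $n$ a set of \emph{successors}.
\begin{itemize}
\item If $\alpha>2$, the successors of $n$ are $n+1$ and $n+3$.
\item If $\alpha=2$, they are the even integers in $[(1+c_*)n,(1+2c_*)n]$.
\end{itemize}
Consider the convex hull of the intervals $B_N$, where $N$ runs over the successors of $n$. On this hull, the derivative of $R_n$ in the logarithmic coordinate is comparable in absolute value to $F_n$, by \eqref{R}. If $\alpha>2$, it is therefore at least $c$, by \eqref{easy} and Theorem \ref{T1}. If $\alpha=2$, it is at least $n^{-C}$, by Proposition \ref{poly}.

Fix a large $n_0$. A \emph{cylinder of depth $p$} is an interval
\[
R_{n_0}\circ R_{n_1}\circ\dots\circ R_{n_{p-1}}(B_{n_p}),
\]
where each $n_{i+1}$ is a successor of $n_i$. Cylinders are nested according to their defining sequences.

Every cylinder meets $\Omega$. Indeed, the points of the forward orbit of $f(0)$ in $I_{2n+1}$ are the points $f^{2j4^n}(0)$, $j\geq1$, and $R_n$ sends such a point to $f^{(2j-1)4^n}(0)$. So the image of $v_{n_p}$ in the cylinder belongs to the critical orbit.

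Give $B_{n_0}$ mass $1$, and divide the mass of each cylinder equally among the cylinders of the next depth that it contains. At depth $p$, place each mass at a point of $\Omega$ in its cylinder. A weak limit of these measures is a probability measure $\omega$ on $\Omega$ which gives every cylinder its assigned mass.

If $\alpha>2$, distinct cylinders of depth $p$ are at distance at least $e^{-Cp}$, and each has mass $2^{-p}$. If $\alpha=2$, then $(1+c_*)^in_0\leq n_i\leq(1+2c_*)^in_0$, and $n_i$ has at least $c_*n_i/3$ successors. Distinct cylinders of depth $p$ are then at distance at least
\[
c\prod_{i<p}n_i^{-C}\geq e^{-C'p^2},
\]
and each has mass at most $\prod_{i<p}3/(c_*n_i)\leq e^{-cp^2}$.

In both cases there are constants $C_1,c_1>0$ and $g\in\{1,2\}$ such that the cylinders of depth $p$ are $e^{-C_1p^g}$-separated and have mass at most $e^{-c_1p^g}$. Let $U$ be a short interval, and choose $p\geq1$ with
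\[
e^{-C_1(p+1)^g}\leq|U|<e^{-C_1p^g}.
\]
Then $U$ meets at most one cylinder of depth $p$, so $\omega(U)\leq e^{-c_1p^g}\leq|U|^{s}$ with $s=c_1/(4C_1)$. By the mass distribution principle \cite[\S4.1]{F}, $\HD(\Omega)\geq s>0$.\qed

\section{Application: Conjugacies}

\paragraph{Proof of Corollary \ref{C}.}
The conjugacy sends $v_n$ to the corresponding point $\tilde v_n$ of $\tilde f$. Since it fixes $0$ and is bi-H\"older, $\log(1/v_n)\asymp\log(1/\tilde v_n)$. By Theorem \ref{T1}, $\log(1/v_n)$ grows at least exponentially if $\alpha<2$. It is comparable to $n^2\log n$ if $\alpha=2$, and to $n$ if $\alpha>2$. These three behaviours exclude one another.\qed

\end{document}
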